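\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Patterns of maximal degree complexity]{Degree complexity of birational maps related to matrix inversion: Patterns of maximal complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Birational mappings; degree complexity; matrix inversion; admissible patterns.}
\subjclass[2020]{37F80, 32H50, 05E30.}

\begin{abstract}
Let $K$ be the composition of the matrix inverse and the entrywise inverse on $q\times q$ matrices, $q\geq 5$. The degree complexity of $K$ is known to be the same on general, symmetric and cyclic matrices. Among all $K$-invariant patterns closed under transposition, we determine those on which it takes this value. Up to permutations of rows and columns, they are the general block matrices and the block symmetric matrices whose blocks are circulants over a finite abelian group. On all the others the complexity is strictly smaller. For the maximal patterns we also compute the degree of every iterate. In particular, each $K^n$ has the same degree on symmetric matrices as on general matrices.
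\end{abstract}
\maketitle

\section{Introduction}

The space $\mathcal M_q$ of complex $q\times q$ matrices carries two birational involutions, the matrix inverse $I(x)=x^{-1}$ and the entrywise inverse $J(x)=(1/x_{i,j})$. Their composition $K=I\circ J$ arises as a symmetry of $q$-state spin models. For an invariant linear subspace $\T\subset\mathcal M_q$, let $\deg(K^n|\T)$ be the degree of $K^n$ as a self-map of $\mathbb P(\T)$. The degree complexity of $K$ on $\T$ is
\begin{equation}
\delta(K|\T)=\lim_{n\to\infty}\deg(K^n|\T)^{1/n}.
\end{equation}

The invariant subspaces that occur in these models are given by equalities between entries \cite{AMV1,AMV2,PAM}. A \emph{pattern} is a partition of the $q^2$ positions into \emph{cells}. We identify it with the space $\T$ of matrices that are constant on each cell. Every pattern is invariant under $J$. It is \emph{admissible} if its generic member has an inverse in $\T$. Examples are $\mathcal M_q$, the symmetric matrices $\mathcal S_q$, the cyclic matrices $\mathcal C_q$, and $\mathcal S_q\cap\mathcal C_q$.

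Let $\delta_q$ be the largest modulus of a root of $\lambda^2-(q^2-4q+2)\lambda+1$. Bellon and Viallet \cite{BV} found that $\delta(K|\mathcal C_q)=\delta_q$. Angl\`es d'Auriac, Maillard and Viallet \cite{AMV2} conjectured the same value for $\mathcal M_q$ and $\mathcal S_q$. This was proved for $\mathcal M_q$ by Bedford and Truong \cite{BT}, and for $\mathcal S_q$ by Truong \cite{T}. Hence $\delta(K|\T)\leq\delta_q$ for every admissible pattern, and the complexity is always $1$ when $q=3,4$. The inequality can be strict: the values for $\mathcal S_q\cap\mathcal C_q$ were found in \cite{AMV2} for prime $q$ and by Bedford and Kim \cite{BK} in general, and further cyclic patterns were studied in \cite{PAM}. These works treat one family of patterns at a time.

Here we decide when equality holds, for all admissible patterns closed under transposition. This class contains every admissible pattern of symmetric matrices, the commutant of every permutation group, and more generally all coherent algebras and all coherent Jordan algebras in the sense of \cite{MRK}.

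For a finite abelian group $A$, let $\mathcal C_A$ be the commutative algebra of matrices $(x(p-p'))_{p,p'\in A}$. Let $\mathcal M_k\otimes\mathcal C_A$ be the space of $k\times k$ arrays of blocks $x^{i,j}\in\mathcal C_A$, and let $\mathcal S_k\otimes\mathcal C_A$ be the subspace where $x^{i,j}=x^{j,i}$. Both are admissible patterns of size $k|A|$, closed under transposition. Call a cell \emph{thin} if no two of its positions share a row or a column.

\begin{theorem}\label{main}
Let $q\geq5$, and let $\T\subset\mathcal M_q$ be an admissible pattern closed under transposition. The following are equivalent.

a) $\delta(K|\T)=\delta_q$.

b) Every cell is thin, and the polynomial $\det|_{\T}$ has no repeated factor.

c) After a permutation of the rows and a permutation of the columns, $\T$ is $\mathcal M_k\otimes\mathcal C_A$ or $\mathcal S_k\otimes\mathcal C_A$, where $A$ is a finite abelian group and $k|A|=q$.

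\noindent In all other cases $\delta(K|\T)<\delta_q$.
\end{theorem}

The theorems of \cite{BT} and \cite{T} are the cases in which $A$ is trivial, and that of \cite{BV} is the case $k=1$, $A=\mathbb Z/q$. When $q$ is prime, Theorem \ref{main} says that the three patterns of the conjecture are the only maximal ones in our class, up to permutations. For the maximal patterns we obtain all the degrees, and not only their growth rate.

\begin{theorem}\label{degrees}
Let $\T$ satisfy the conditions of Theorem \ref{main}, and let $N$ be the number of cells with $q$ positions. Then
\[
\sum_{n\geq0}\deg(K^n|\T)\,t^n=\frac1{1-t}+
\frac{t(1+t)\bigl[q(q-1+t)-N(1+(q-1)t)\bigr]}{(1-t)^2\,\bigl(1-(q^2-4q+2)t+t^2\bigr)}.
\]
In particular, $\deg(K^n|\mathcal S_q)=\deg(K^n|\mathcal M_q)$ for all $n$.
\end{theorem}

Here $N=q$ if $k=1$, $N=q/2$ for $\mathcal S_2\otimes\mathcal C_A$, and $N=0$ otherwise. For $\mathcal S_5$ the degrees are $1,21,206,1531,\ldots$. For $\mathcal C_q$ and $\mathcal M_q$ the sequence can also be extracted from the algebraically stable models of \cite{BK} and \cite{BT} (see the remark on stability in \cite[Section 1]{T}). For $\mathcal S_q$, stability is not proved in \cite{T}, and only the growth rate is obtained there.

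\begin{corollary}\label{groups}
Let $q\geq5$ and let $G$ be a group of permutations of $\{1,\ldots,q\}$. Let $\mathcal M_q^G$ be the space of matrices commuting with $G$, and $\mathcal S_q^G=\mathcal S_q\cap\mathcal M_q^G$. Then $\delta(K|\mathcal M_q^G)=\delta_q$ if and only if $G$ is abelian and acts freely. Likewise, $\delta(K|\mathcal S_q^G)=\delta_q$ if and only if $G$ is an elementary abelian $2$-group (possibly trivial) acting freely.
\end{corollary}

We do not compute $\delta(K|\T)$ when it is less than $\delta_q$, and we do not treat patterns that are not closed under transposition.

Let us compare our proof with the earlier ones. In \cite{BK,BT,T} one constructs a blowup and follows the orbits of its exceptional hypersurfaces. For an arbitrary pattern these orbits are out of reach, and we work with polynomials instead. We pull a polynomial back alternately by $I$ and $J$ and record the exponents of the factors that appear. This device is used in \cite[Section 4]{AMV2} for $\mathcal S_q\cap\mathcal C_q$; see also the factorization schemes of \cite{BM}. We combine it with the equivariance of $K$ under row and column scalings, which is used in \cite[(4.4)]{BT} and in \cite{T}. Proposition \ref{pullback} extends the local computations of those two papers to arbitrary patterns.

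The main new point is that the scalings also control the singularities that we cannot follow. The exponents are bounded by a linear recursion with spectral radius $\delta_q$, whatever the pattern. A cell that is not thin, or a repeated factor of the determinant, leaves room to lower one exponent at every step, and this lowers the growth rate. The proof does not use the results of \cite{BV,BT,T}.

Section 2 contains the local computations. Section 3 proves the equivalence of b) and c), and Section 4 proves Theorem \ref{degrees}. In Section 5 we construct the linear recursion. In Section 6 we perturb it and complete the proof of Theorem \ref{main}.

\section{Basic properties of the map $K$}

Transposition commutes with $I$ and $J$. Composing $I$ with it therefore does not change the degrees of the iterates of $K$ on $\T$. \emph{From now on we write $I(x)=(x^{-1})^\top$ and $K=I\circ J$, and all maps and functions are restricted to $\T$.} We use only that $\T$ is a pattern on which this $I$ is a birational involution. This property and the degrees of the iterates are unaffected by permuting the rows and, independently, the columns. We assume $q\geq5$ and let $\rho$ be the larger root of $\rho+\rho^{-1}=q-2$. Then $\rho>5/2$ and $\delta_q=\rho^2$.

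We identify a cell $c$ with its $0/1$ matrix. We write $|c|$ for its number of positions and $x_c$ for the value of $x\in\T$ on $c$, so the $x_c$ are coordinates on $\T$. The all-ones matrix is $\one$, and $x*y$ is the entrywise product.

Let $\G$ be the set of rank one matrices in $\T$ with no zero entry. It is a group under $*$, and it acts on $\T$ by scaling rows and columns. For $\xi\in\G$,
\begin{equation}\label{equiv}
J(\xi*x)=J(\xi)*J(x),\qquad I(\xi*x)=J(\xi)*I(x).
\end{equation}
Let $\g$ be the space of real matrices in $\T$ of the form $g=(\alpha_i+\beta_j)$. For $t>0$ the matrix $t^g=(t^{g_{i,j}})$ lies in $\G$. A rational function $F$ has \emph{weight} $\omega_F\in\g^*$ if $F(t^g*x)=t^{\omega_F(g)}F(x)$ for all $t$ and $g$. If a polynomial has a weight, then its monomials have the same weight, and each of its factors has a weight. The coordinate $x_c$ has weight $\omega_c(g)=g_c$. The determinant has weight
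\[
\omega_0(g)=\sum_i\alpha_i+\sum_j\beta_j,\qquad\text{so that}\qquad q\,\omega_0=\sum_c|c|\,\omega_c .
\]

\begin{lemma}\label{gauge}
For every $0/1$ matrix $b\in\T$, the matrix $g^b=b\one+\one b$ belongs to $\g$.
\end{lemma}
\begin{proof}
We use the standard link between inversion and Jordan products (cf.\ \cite{BES}). The derivative of $I$ at $x$ in the direction $y\in\T$ is $-I(x)y^\top I(x)$, and it lies in $\T$. As $I(x)$ is generic, $zy^\top z\in\T$ for all $y,z\in\T$. Polarizing in $z$ gives $by^\top z+zy^\top b\in\T$. For $y=z=\one$ this matrix is $qg^b$.
\end{proof}

The $(i,j)$ entry of $g^b$ is the number of ones of $b$ in row $i$ plus the number in column $j$. So for a cell $c$ we have $g^c\geq0$ and $\omega_0(g^c)=2|c|$. Moreover $g^c_c=2$ if $c$ is thin, and $g^c_c\geq3$ otherwise. Any polynomial $F$ with a weight satisfies
\begin{equation}\label{width}
\deg_{x_c}F\leq\omega_F(g^c)/g^c_c .
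\end{equation}
For $g\in\g$ we also have
\begin{equation}\label{sum}
\sum_c g_c\,g^c=g\one+\one g=qg+\omega_0(g)\one;\qquad\text{in particular}\quad\sum_cg^c=2q\one .
\end{equation}

\begin{lemma}\label{thin}
Let $c$ be a thin cell. For generic $x\in\T$,
\[
I(x+tc)=t^{-g^c}*(tc+O(1))\qquad\text{as }t\to+\infty .
\]
Every divisor $f$ of $\det$ satisfies $\deg_{x_c}f=\frac12\omega_f(g^c)$.
\end{lemma}
\begin{proof}
Permute rows and columns so that $c$ is an identity block in the upper left corner. The corresponding minor of $x$ is nonzero, since its leading term in $x_c$ is $x_c^{|c|}$. By Jacobi's identity the complementary minor of $I(x)$ is nonzero. Since $I(x)$ is generic, the lower right block of a generic member of $\T$ is invertible. Block inversion now gives
\[
I(x+tc)=\begin{pmatrix}t^{-1}\mathrm{Id}+O(t^{-2})&O(t^{-1})\\O(t^{-1})&O(1)\end{pmatrix},
\]
which is the first claim. It also follows that $\deg_{x_c}\det=|c|$. Thus (\ref{width}) is an equality for $\det$, and hence for each of its divisors.
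\end{proof}

Write $\det=\prod f^{m_f}$ with distinct irreducible factors $f$, and call $f$ \emph{simple} if $m_f=1$. On $\mathcal M_q$ we have $I(x)_{i,j}=\partial\log\det/\partial x_{i,j}$. Summing over a cell, we get on $\T$
\begin{equation}\label{grad}
I(x)_c=\frac1{|c|}\sum_f m_f\,\frac{\partial f/\partial x_c}{f}.
\end{equation}
So along $\{f=0\}$ the function $I(x)_c$ has a simple pole if $f$ involves $x_c$, and no pole otherwise. For generic $y\in\{f=0\}$, define the \emph{residue} $\eta\in\T$ by $\eta_c=|c|^{-1}(\partial f/\partial x_c)(y)$.

If $f$ is simple, then $\eta$ is a nonzero multiple of the cofactor matrix of the singular matrix $y$, so it has rank one. The positions of the variables involved in $f$ then form a product $S\times S'$, the \emph{support} of $f$. We call a simple factor \emph{full} if it involves all the variables. In that case $\eta\in\G$.

\begin{lemma}\label{support}
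Let $f$ be a simple factor with support $S\times S'$.

a) If all cells are thin, then $f$ is full.

b) In general, $\{|S|,|S'|\}\neq\{q-1,q\}$.
\end{lemma}
\begin{proof}
a) Let $j\in S'$, let $i$ be arbitrary, and let $c$ contain $(i,j)$. Then $g^c\geq1$ on column $j$, so $\omega_f(g^c)>0$. By Lemma \ref{thin}, $f$ involves $x_c$, and so $i\in S$. The same argument applies to $S'$.

b) By symmetry, suppose that $S'$ contains all indices and $S$ omits only $i$. Then row $i$ is a union of cells. Let $V\subset\mathbb C^q$ be the space of $i$-th rows of members of $\T$. It consists of the vectors that are constant on the classes of a partition. Write $\eta=(\lambda_k\nu_l)$. Then $\nu$ has no zero entry, $\lambda_k\neq0$ for $k\neq i$, and $y\nu=0$. The $i$-th row of $y$ can be varied freely in $V$ without changing $f(y)$ or $\eta$. Hence $\sum_l z_l\nu_l=0$ for all $z\in V$.

For generic $x\in\T$, the common kernel of the rows of $x$ other than the $i$-th is spanned by the $i$-th row $z$ of $I(x)$. This vector lies in $V$ and has no zero entry. Let $\eta'\in\T$ be $\eta$ with its $i$-th row replaced by ones. Then $\eta'*x$ is again generic, and its corresponding kernel is spanned by $(z_l/\nu_l)$. So this vector lies in $V$ too. Therefore $\nu\in V$ and $\bar\nu\in V$, which gives the contradiction $\sum|\nu_l|^2=0$.
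\end{proof}

A nonzero rational function $F$ is a \emph{semi-invariant} if $F(\xi*x)/F(x)$ is constant in $x$ for each $\xi\in\G$. Writing $F$ in lowest terms shows that it is a quotient of semi-invariant polynomials, and that it has a weight. For generic $x$ put
\[
d(F)=\omega_F(\one),\qquad w_c(F)=\deg_tF(x+tc),\qquad u(F)=\deg_tF(x+t\one).
\]
These quantities are additive on products, and $d(F)$ is the degree of homogeneity. For a polynomial $F$ we have $F(x+t\one)=t^{d(F)}F(\one+x/t)$. So $d(F)-u(F)$ is the multiplicity of $F$ at $\one$, and therefore at every point of $\G$.

We have $u(x_c)=1$. Also $u(\det)=1$, because $\det(x+t\one)=\det(x)\,(1+t\sum_{i,j}I(x)_{i,j})$ and $I(x)$ is generic.

\begin{proposition}\label{pullback}
Let $F$ be a semi-invariant. Then $F\circ J$ and $F\circ I$ are semi-invariants of weight $-\omega_F$, and the following hold.

a) $w_c(F\circ J)=-\ord_{x_c}F$ and $u(F\circ J)=u(F)-2d(F)$.

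b) If $c$ is thin, then $w_c(F\circ I)=w_c(F)-\omega_F(g^c)$.

c) If $F$ is a polynomial, then $u(F\circ I)\leq0$, and $F\circ I$ has a pole of order at most $u(F)$ along each full simple factor.

d) Suppose that the factors of $\det$ are simple and full, and that $\G$ permutes them transitively. Then $\ord_f(F\circ I)=-u(F)$ for each factor $f$.
\end{proposition}
\begin{proof}
The first assertion follows from (\ref{equiv}). By additivity we may assume that $F$ is a polynomial.

a) The first formula is clear. The second holds because $J$ is biholomorphic near its fixed point $\one$, and so preserves the multiplicity $d-u$.

b) By Lemma \ref{thin}, $F(I(x+tc))=t^{-\omega_F(g^c)}F(tc+O(1))$, which gives the inequality $\leq$. Apply this inequality to the polynomial $F_1=(F\circ I)\det^{d(F)}$, for which $F_1\circ I=F\det^{-d(F)}$. Since $w_c(\det)=|c|$ and $\omega_0(g^c)=2|c|$, we obtain the opposite inequality.

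c) The cofactors of $x+t\one$ have degree at most $1$ in $t$, and the determinant has degree $1$. So $I(x+t\one)$ is bounded as $t\to\infty$, and $u(F\circ I)\leq0$. Next let $f$ be simple and full. On a disc transverse to $\{f=0\}$ at a generic point, (\ref{grad}) gives $I(x)=f^{-1}(\eta+O(f))$ with $\eta\in\G$. As $F$ has multiplicity $d(F)-u(F)$ at $\eta$, we get $F\circ I=O(|f|^{-u(F)})$.

d) By transitivity, $F\circ I$ has the same pole order $p$ along all the factors, and $p\leq u(F)$ by c). The function $F_1=(F\circ I)\det^p$ is a polynomial, and $F=(F_1\circ I)\det^p$. By c) again, $u(F)\leq p$.
\end{proof}

\section{Patterns with thin cells}

Thin Jordan schemes are classified by other methods in \cite{MPW}. Our patterns need not be homogeneous, but the condition on the determinant allows a short direct argument.

\begin{proposition}\label{classify}
Conditions b) and c) of Theorem \ref{main} are equivalent. When they hold, so does the hypothesis of Proposition \ref{pullback} d).
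\end{proposition}
\begin{proof}
Assume c). The cells are thin. Diagonalizing $\mathcal C_A$ gives
\[
\det x=\prod_{\chi}\det\bigl(\hat x^{i,j}(\chi)\bigr)_{i,j},\qquad\hat x^{i,j}(\chi)=\sum_{p\in A}x^{i,j}(p)\chi(p),
\]
where $\chi$ runs over the characters of $A$. The factors are generic, or generic symmetric, determinants in disjoint sets of linear coordinates. So they are irreducible and distinct, which proves b). They are full by Lemma \ref{support}. For a character $\psi$, the matrix whose blocks all equal $(\psi(p-p'))$ lies in $\G$, and it takes the factor of $\chi$ to that of $\chi\psi$. This proves transitivity.

Now assume b). We proceed in three steps.

\emph{Step 1: the pattern is an addition table.} By Lemma \ref{support}, all residues lie in $\G$. Suppose that $\xi_c=\xi_{c'}$ for all $\xi\in\G$. Then $|c|^{-1}\partial f/\partial x_c-|c'|^{-1}\partial f/\partial x_{c'}$ vanishes on $\{f=0\}$ for each factor $f$. Having smaller degree than $f$, it vanishes identically. By (\ref{grad}), $I(x)_c=I(x)_{c'}$ for all $x$, so $c=c'$.

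Arrange that $(1,1)$ lies in a cell $c_0$ of minimal size. Consider the characters $r_i(\xi)=\xi_{i,1}/\xi_{1,1}$ and $s_j(\xi)=\xi_{1,j}/\xi_{1,1}$ of $\G$, and write the character group additively. We have just shown that $(i,j)$ and $(i',j')$ lie in the same cell exactly when $r_i+s_j=r_{i'}+s_{j'}$. Since the cells are thin, the $r_i$ are distinct, and so are the $s_j$. Thus the rows and the columns are indexed by subsets $R$ and $C$ of an abelian group, both containing $0$. The cells are the fibres of addition on $R\times C$.

\emph{Step 2: the group $A$.} Let $R_0$ and $C_0$ be the sets of rows and columns met by $c_0$. The block $R_0\times C_0$ is the set where $g^{c_0}=2$, so it is a union of cells. By thinness and minimality each of them has exactly $|c_0|$ positions, one in each row and column of the block. Hence $|R_0+C_0|=|c_0|$. Since $0\in R_0\cap C_0$, we conclude that $R_0=C_0=R_0+C_0$ is a finite subgroup $A$.

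Every $g=(\alpha_r+\beta_s)\in\g$ is constant on $A\times A$, because its value on any cell there equals its mean over the block. Apply this to $g^c$, where $c$ is the cell of $(r,0)$. As $c$ meets column $0$, it meets every column $s\in A$, and so $r-s\in R$. Thus $R$, and likewise $C$, is a union of $k=q/|A|$ cosets of $A$.

\emph{Step 3: the blocks.} Let $r\in R\setminus A$, and let $c$ be the cell of $(r,0)$. We have $g^{c_0}=1$ on $c$, so each position of $c$ has exactly one coordinate in $A$. Hence $c$ consists of the positions $(r-p,p)$ with $p\in A$, together with the positions $(p,r-p)$ if $r\in C$. Writing $1_B$ for the indicator of $B$, the entry of $g^c-g^{c_0}\in\g$ at $(i,j)\in R\times C$ is
\begin{equation}\label{two}
1_{r+A}(i)+1_{r+A}(j)\quad\text{if }r\in C,\qquad\quad 1_{r+A}(i)-1_A(i)\quad\text{if }r\notin C.
\end{equation}

If $R=C$, then $1_B(i)+1_B(j)$ is constant on cells for every coset $B\subset R$. So every cell lies in a set $(B\times B')\cup(B'\times B)$. Choose coset representatives $z_1,\ldots,z_k$. The entry at $(z_l+p,z_m-p')$ then depends exactly on $\{l,m\}$ and $p-p'$, which means that $\T=\mathcal S_k\otimes\mathcal C_A$.

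If $R\neq C$, choose $r\in R\setminus C$. For any $r'\in(R\cap C)\setminus A$, the second function in (\ref{two}) would take different values at $(r',0)$ and $(0,r')$, which lie in one cell. So $R\cap C=A$, and the second alternative holds for all $r\in R\setminus A$. These functions and their analogues for columns separate the blocks. So every cell lies in a single block, and $\T=\mathcal M_k\otimes\mathcal C_A$.
\end{proof}

\section{The degrees of the iterates}

In this section $\T$ satisfies b) and c), and we ignore nonzero constant factors. Call a semi-invariant polynomial \emph{minimal} if it has no repeated factor and its irreducible factors form a single $\G$-orbit. Distinct minimal polynomials are coprime. The $x_c$ and $\det$ are minimal. For minimal $F$ put
\[
F^J=(F\circ J)\prod_cx_c^{w_c(F)},\qquad F^I=(F\circ I)\,{\det}^{u(F)}.
\]
By Proposition \ref{pullback}, $F^J$ is a polynomial prime to all the $x_c$, and $F^I$ is a polynomial prime to $\det$. The map $J$ is an automorphism of $\{\prod x_c\neq0\}$, and $I$ is an automorphism of $\{\det\neq0\}$. Together with (\ref{equiv}), this shows that $F\mapsto F^J$ is an involution on the minimal polynomials other than the $x_c$, and that $F\mapsto F^I$ is an involution on those other than $\det$. We have $x_c^J=1$ and $\det^I=1$.

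Put $W(F)=\sum_cw_c(F)$. Then
\[
\deg F+\deg F^J=W(F),\qquad\deg F+\deg F^I=q\,u(F),
\]
and Proposition \ref{pullback} and (\ref{sum}) give
\[
u(F^J)=u(F)+\deg F^J-\deg F,\qquad W(F^I)=W(F)+q(\deg F^I-\deg F).
\]
So if we apply the two involutions alternately, the successive degrees satisfy
\begin{equation}\label{rec}
d_{j+2}-d_{j-1}=(q-1)(d_{j+1}-d_j).
\end{equation}
Equivalently, $d_{j+1}-(q-2)d_j+d_{j-1}$ does not depend on $j$.

We apply this to the sequences
\[
1,\ x_c,\ x_c^I,\ (x_c^I)^J,\ \ldots\qquad\text{and}\qquad1,\ \det,\ {\det}^J,\ ({\det}^J)^I,\ \ldots.
\]
Their degrees begin with $0,1,q-1$ and $0,q,q(q-1)$. So the degrees are $a_j$ and $qa_j$ for $j\geq-1$, where
\[
a_{-1}=0,\qquad a_0=1,\qquad a_{j+1}=(q-2)a_j-a_{j-1}+1 .
\]
The $a_j$ increase, and $a_1=q-1$, $a_2=(q-1)(q-2)>q$. Therefore neither sequence returns to a coordinate or to $\det$, and both continue indefinitely.

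Write $F^\sharp=(F^I)^J$, and define
\[
\sigma_0^c=x_c,\quad\sigma^c_{n+1}=(\sigma^c_n)^\sharp,\qquad\tau_1={\det}^J,\quad\tau_{n+1}=\tau_n^\sharp .
\]
Then $\deg\sigma_n^c=a_{2n}$ and $\deg\tau_n=qa_{2n-1}$. These minimal polynomials are pairwise distinct, because $\sharp$ is injective and neither $x_c$ nor $\tau_1$ is of the form $F^\sharp$. By degrees, none of them equals $\det$ or any $x_c^I$.

\begin{proposition}\label{factor}
For every cell $b$ and every $n\geq1$,
\begin{equation}\label{formula}
K^n(x)_b=\frac{\sigma_n^b}{\sigma_{n-1}^b}\cdot\frac{\prod_{j=0}^{n-1}\prod_c(\sigma_j^c)^{g^c_b}}{\tau_n\prod_{j=1}^{n-1}\tau_j^2}.
\end{equation}
\end{proposition}
\begin{proof}
Let $X=\prod F^{e_F}$ be a product of integer powers of the $\sigma$'s and $\tau$'s. Then $X\circ I=\det^{-u(X)}\prod(F^I)^{e_F}$. Composing with $J$ and using Proposition \ref{pullback} b), we get
\begin{equation}\label{step}
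X\circ K=\tau_1^{-u(X)}\prod_cx_c^{\omega_X(g^c)-w_c(X)}\prod_F(F^\sharp)^{e_F}.
\end{equation}
Since no $F^I$ is a coordinate, $\ord_{x_c}(X\circ I)=0$. Since no $F$ is $\det$, Proposition \ref{pullback} d) applied to $X\circ I$ gives $u(X\circ I)=0$. By Proposition \ref{pullback} a),
\[
w_c(X\circ K)=0,\qquad u(X\circ K)=2d(X).
\]

Now $K^n(x)_b$ has weight $\omega_b$ for every $n$. For $n=0$ it has $u=1$, $w_b=1$, and $w_c=0$ for $c\neq b$, so (\ref{step}) gives (\ref{formula}) for $n=1$. Inductively, for $n\geq1$ it has $u=2$ and all $w_c=0$. Thus passing from $n$ to $n+1$ raises all the indices by one and multiplies by $\tau_1^{-2}\prod_cx_c^{g_b^c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degrees}]
Multiply (\ref{formula}) by $\tau_n\prod_{j<n}\tau_j^2$. Since $g^b_b=2$, we obtain polynomials, and they have degree $1+\deg\tau_n+2\sum_{j<n}\deg\tau_j$. We determine their greatest common divisor as $b$ varies.

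No $\sigma_n^c$ divides all of them. If $|c|<q$, then $g^c$ vanishes on some cell $b\neq c$, so no $\sigma_j^c$ divides all of them. If $|c|=q$, then $g^c=2\cdot\one$, and the greatest common divisor contains exactly $\sigma_{n-1}^c\prod_{j<n-1}(\sigma_j^c)^2$. Hence
\[
\deg K^n=1+e_n+2\sum_{j=1}^{n-1}e_j,\qquad e_j=qa_{2j-1}-Na_{2j-2}.
\]
With $a_{-2}=0$ we have $a_{j+2}=(q^2-4q+2)a_j-a_{j-2}+q$ for $j\geq0$. Putting $P(t)=1-(q^2-4q+2)t+t^2$, this gives
\[
\sum_{j\geq0}a_{2j}t^j=\frac{1+(q-1)t}{(1-t)P(t)},\qquad\sum_{j\geq0}a_{2j+1}t^j=\frac{q-1+t}{(1-t)P(t)}.
\]
The formula follows, since $\sum_n\deg(K^n)t^n=\frac1{1-t}+\frac{1+t}{1-t}\sum_{j\geq1}e_jt^j$.
\end{proof}

As $N\leq q$, the bracket in Theorem \ref{degrees} is at least $q(q-2)(1-t)>0$ for $0<t<1$. So the series has a pole at $t=1/\delta_q$ and none of smaller modulus. We conclude:

\begin{corollary}\label{maximal}
If $\T$ satisfies b), then $\delta(K|\T)=\delta_q$.
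\end{corollary}

\section{Construction of the linear map $L$}

We return to an arbitrary $\T$. Write $\det=\Delta_1\Delta_2$, where $\Delta_1$ is the product of the simple factors. Both $\Delta_1$ and $\Delta_2$ are semi-invariant. Since $u(\det)=1$ and every factor of $\Delta_2$ is repeated, $u(\Delta_1)=1$ and $u(\Delta_2)=0$.

Let $E$ be the real vector space of tuples $D=(\omega,(w_c),u,v)$, where $\omega\in\g^*$, $u$ and $v$ are real numbers, and there is one real number $w_c$ for each cell. On $E$ we have the linear forms
\[
d=\omega(\one),\qquad W=\sum_cw_c,\qquad U=u\deg\Delta_1+v\deg\Delta_2 .
\]
Let $\mathcal L(D)$ be the set of semi-invariant polynomials $F$ such that
\[
\omega_F=\omega,\qquad u(F)\leq u,\qquad w_c(F)\leq w_c\ \text{ for every \emph{thin} cell }c .
\]
This set does not depend on $v$, nor on the $w_c$ of the cells that are not thin.

Define linear maps $L_J,L_I:E\to E$, $D\mapsto D'$, by
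\begin{align*}
L_J:\quad&\omega'=\sum_cw_c\omega_c-\omega,\quad w_c'=w_c,\quad u'=u+d'-d,\quad v'=v+d'-d;\\
L_I:\quad&\omega'=u\,\omega_{\Delta_1}+v\,\omega_{\Delta_2}-\omega,\quad w_c'=w_c+\tfrac12(\omega'-\omega)(g^c),\quad u'=u,\quad v'=v.
\end{align*}
Put $L=L_JL_I$. The \emph{uniform} vectors $D(h,w,u)=(h\omega_0,(|c|w),u,u)$ are preserved by both maps:
\begin{equation}\label{uniform}
\begin{aligned}
L_JD(h,w,u)&=D(h',\,w,\,u+q(h'-h)),&h'&=qw-h,\\
L_ID(h,w,u)&=D(h',\,w+h'-h,\,u),&h'&=u-h.
\end{aligned}
\end{equation}

\begin{proposition}\label{steps}
There are open cones $\mathcal U_J,\mathcal U_I\subset E$ with the following properties.

a) $\mathcal U_J$ contains $D(h,w,u)$ whenever $w>\frac23h>0$. If $D\in\mathcal U_J$, the $w_c$ are integers, and $F\in\mathcal L(D)$, then $(F\circ J)\prod_cx_c^{w_c}\in\mathcal L(L_JD)$.

b) $\mathcal U_I$ contains $D(h,w,u)$ whenever $h,w>0$ and $u>(q-2)h+w$. If $D\in\mathcal U_I$, $u$ and $v$ are integers, and $F\in\mathcal L(D)$, then $(F\circ I)\Delta_1^u\Delta_2^v\in\mathcal L(L_ID)$.
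\end{proposition}
\begin{proof}
a) Define $\mathcal U_J$ by the inequalities $3w_c>\omega(g^c)$, for the cells $c$ that are not thin. On a uniform vector they read $3w>2h$. By (\ref{width}) we have $w_c(F)\leq w_c$ for every cell, thin or not. So $F'=(F\circ J)\prod x_c^{w_c}$ is a polynomial, of weight $\omega'$. Proposition \ref{pullback} a) gives $w_c(F')\leq w_c$ and $u(F')=u(F)-2d+W\leq u'$.

b) We first bound the pole order of $F\circ I$ along a simple factor $f$ that is not full. Let $S\times S'$ be its support, and let $b\in\T$ be the indicator of this block. By (\ref{grad}), the pole order is at most the total degree of $F$ in the variables of $b$. We bound this degree by a linear form $\ell_f(D)$, using the matrix $g^b\in\g$ with entries $|S'|1_S(i)+|S|1_{S'}(j)$.

\emph{Case 1: $|S|\neq|S'|$, say $|S|<|S'|$.} Then $g^b$ takes distinct values on the blocks cut out by $S$ and $S'$, so each of them is a union of cells. Thus $g=(1_S(i))$ lies in $\g$, and we take $\ell_f=\omega(g)$. Here $\omega_0(g)=|S|\leq q-2$ by Lemma \ref{support} b).

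\emph{Case 2: $|S|=|S'|\leq q-2$.} The matrix $g=g^b/(2|S|)$ is nonnegative and equals $1$ on $b$. We take $\ell_f=\omega(g)$. Again $\omega_0(g)=|S|\leq q-2$.

\emph{Case 3: $|S|=|S'|=q-1$.} The matrix $g=g^b/(q-1)-\one$ equals $1$ on $b$, equals $-1$ at a single position, and vanishes elsewhere. That position is a thin cell $c$, and we take $\ell_f=\omega(g)+w_c$. Here $\omega_0(g)=q-2$.

In each case $\ell_f(D(h,w,u))\leq(q-2)h+w$ when $h,w>0$. Define $\mathcal U_I$ by $2v>d>0$ and by $u>\ell_f$ for all such $f$. It contains the stated uniform vectors, since $2(q-2)>q$.

Now let $D\in\mathcal U_I$ and $F'=(F\circ I)\Delta_1^u\Delta_2^v$. Along a simple factor, $F\circ I$ has a pole of order at most $u$, by the above or by Proposition \ref{pullback} c). Along a repeated factor $f$, the order is at most $d<m_fv$ by (\ref{grad}). So $F'$ is a polynomial, of weight $\omega'$. Proposition \ref{pullback} c) gives $u(F')\leq u$. For thin $c$, Proposition \ref{pullback} b) and Lemma \ref{thin} give
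\[
w_c(F')=w_c(F)-\omega(g^c)+\tfrac12(\omega'+\omega)(g^c)\leq w'_c .\qedhere
\]
\end{proof}

\begin{lemma}\label{spectrum}
The number $\rho^2$ is a simple eigenvalue of $L$, and all other eigenvalues have modulus at most $\rho$. The linear form
\[
\gamma=\rho\,U+W-2(\rho+1)d
\]
satisfies $\gamma\circ L=\rho^2\gamma$.
\end{lemma}
\begin{proof}
By (\ref{sum}), the maps $L_I$ and $L_J$ send $(d,W,U)$ to
\[
(U-d,\ W+q(U-2d),\ U)\qquad\text{and}\qquad(W-d,\ W,\ U+q(W-2d))
\]
respectively. Put $X=U-2d$ and $Y=2d-W$. Then $L$ acts on $(X,Y)$ as the square of the map $(X,Y)\mapsto((q-2)X-Y,X)$, and it changes $d$ by a linear combination of $X$ and $Y$. So its eigenvalues on $(d,W,U)$ are $\rho^2,\rho^{-2},1$, and $\gamma=\rho X-Y$ is multiplied by $\rho^2$.

It remains to consider the invariant subspace $\{d=W=U=0\}$. There $u$ and $v$ are unchanged by $L$, so we may restrict further to $u=v=0$. Put $\pi=\sum_cw_c\omega_c\in\g^*$. On this subspace $L_I$ sends $w_c$ to $w_c-\omega(g^c)$. By (\ref{sum}) and $\omega(\one)=0$, the maps $L_I$ and $L_J$ therefore send $(\omega,\pi)$ to $(-\omega,\pi-q\omega)$ and $(\pi-\omega,\pi)$. Their composition is given by a $2\times2$ matrix of trace $2-q$ and determinant $1$, whose eigenvalues are $-\rho^{\pm1}$. Finally, where also $\omega=\pi=0$, the map $L$ is the identity.
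\end{proof}

Let $\mathcal U=\mathcal U_I\cap L_I^{-1}(\mathcal U_J)$, $D_0=D(1,1,q)$ and $D_1=L_JD_0$.

\begin{lemma}\label{orbit}
We have $D_0\in\mathcal U_J$ and $L^nD_1\in\mathcal U$ for all $n\geq0$. The limit $\theta=\lim\rho^{-2n}L^nD_1$ lies in $\mathcal U$, and $d(\theta)>0$, $\gamma(\theta)>0$.
\end{lemma}
\begin{proof}
Let $D_j=D(h_j,w_j,u_j)$ be obtained from $D_0$ by applying $L_J$ and $L_I$ alternately, so that $D_{2n+1}=L^nD_1$. By (\ref{uniform}), $qw_j=h_j+h_{j+1}$ for even $j$, while $u_j=h_j+h_{j+1}$ and $qw_j=h_{j-1}+h_j$ for odd $j$. The $h_j$ begin with $1,\ q-1,\ (q-1)^2$ and satisfy (\ref{rec}). Hence $h_{j+1}=(q-2)h_j-h_{j-1}+q$, that is,
\[
h_{j+1}-\rho h_j=\rho^{-1}(h_j-\rho h_{j-1})+q .
\]
It follows that $h_{j+1}>\rho h_j>0$ for all $j$, and that $\rho^{-j}h_j$ has a finite positive limit.

We have $\rho^{-1}<2/5$, so $1+\rho>q-7/5$. Since $q\geq5$, for even $j$
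\[
\frac{w_j}{h_j}>\frac{1+\rho}q>\frac{18}{25}>\frac23,
\]
and for odd $j$
\[
\frac{u_j-w_j}{h_j}>1+\rho-\frac{1+\rho^{-1}}q>q-\frac{42}{25}>q-2 .
\]
These inequalities hold with a fixed margin, and $w_j\geq h_j/q$. So Proposition \ref{steps} places the $D_j$, as well as the limits $\theta$ and $L_I\theta$, in the required cones. Finally, $\gamma(\theta)=\gamma(D_1)=\rho(h_2-h_1)-(h_1-h_0)>0$.
\end{proof}

\section{An upper bound for $\delta(K)$}

\begin{proposition}\label{strict}
If some cell is not thin, or if $\det$ has a repeated factor, then $\delta(K|\T)<\rho^2$.
\end{proposition}
\begin{proof}
Let $e\in E$ be the unit vector of the coordinate $w_c$ of a cell that is not thin. If all cells are thin, let $e$ be the unit vector of the coordinate $v$; in that case $\deg\Delta_2>0$. In either case
\[
\gamma(e)>0,\qquad\mathcal L(D+se)=\mathcal L(D)\quad\text{for all }D\in E,\ s\in\mathbb R .
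\]
For $\epsilon>0$ define
\[
L_\epsilon D=LD-\epsilon\,d(D)\,e .
\]
Then $\mathcal L(L_\epsilon D)=\mathcal L(LD)$.

\emph{Step 1: a slower orbit.} Write $D=s\theta+z$ with $z\in\ker\gamma$. By Lemma \ref{spectrum} and $\rho>2$, there is a norm on $\ker\gamma$ with $\|Lz\|\leq\frac12\rho^2\|z\|$. Let $\mathcal V_r=\{s>0,\ \|z\|\leq rs\}$. By Lemma \ref{orbit} we can fix $r>0$ so small that $\mathcal V_r\subset\mathcal U$ and $d(D)\geq\frac12s\,d(\theta)$ on $\mathcal V_r$.

We have $L\mathcal V_r\subset\mathcal V_{r/2}$. So $L_\epsilon\mathcal V_r\subset\mathcal V_r$ for a sufficiently small rational $\epsilon>0$. On $\mathcal V_r$,
\[
\gamma(L_\epsilon D)=\rho^2\gamma(D)-\epsilon\,d(D)\gamma(e)\leq\mu\,\gamma(D),\qquad\mu=\rho^2-\frac{\epsilon\,d(\theta)\gamma(e)}{2\gamma(\theta)},
\]
and we may assume $1<\mu<\rho^2$.

Choose $n_0$ with $L^{n_0}D_1\in\mathcal V_r$. Put $D^{(n)}=L^nD_1$ for $n\leq n_0$, and $D^{(n+1)}=L_\epsilon D^{(n)}$ for $n\geq n_0$. Then
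\begin{equation}\label{slow}
D^{(n)}\in\mathcal U\quad\text{for all }n,\qquad d(D^{(n)})=O(\mu^n).
\end{equation}
For all the vectors $D^{(n)}$ and $L_ID^{(n)}$, the coordinates $w_c,u,v$ are rational, and $\omega$ is a rational combination of the $\omega_c$.

\emph{Step 2: invariant functions.} For a cell $b$ let $\psi_b(x)=x_bI(x)_b$. This function is $\G$-invariant, so $\psi_b=F/\det$ with $F$ a semi-invariant polynomial of weight $\omega_0$. By (\ref{width}), both $F$ and $\det$ belong to $\mathcal L(D_0)$.

Fix $n$. Let $m$ be a common denominator of the coordinates $w_c,u,v$ of the vectors $D^{(j)}$ and $L_ID^{(j)}$ with $j\leq n$. Start from $F^m,\det^m\in\mathcal L(mD_0)$. Apply Proposition \ref{steps} a) once, and then b) and a) alternately $n$ times each. This is allowed by Lemma \ref{orbit} and (\ref{slow}). At each step the two polynomials are multiplied by the same factor. We conclude that $(\psi_b\circ J\circ K^n)^m$ is a quotient of two members of $\mathcal L(mD^{(n)})$. So, in lowest terms, $\psi_b\circ J\circ K^n$ is a quotient of forms of degree at most $d(D^{(n)})$.

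\emph{Step 3: the coordinates.} We have $K(x)_b=x_b\,\psi_b(J(x))$, and therefore
\[
K^n(x)_b=x_b\prod_{j=0}^{n-1}\psi_b\bigl(J(K^j(x))\bigr).
\]
Clearing the denominators for all the cells $b$, of which there are at most $q^2$, gives
\[
\deg K^n\leq1+q^2\sum_{j<n}d(D^{(j)})=O(\mu^n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions b) and c) are equivalent by Proposition \ref{classify}. If they hold, then $\delta(K|\T)=\delta_q$ by Corollary \ref{maximal}. If they fail, then $\delta(K|\T)<\rho^2=\delta_q$ by Proposition \ref{strict}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
The cells of $\mathcal M_q^G$ are the orbits of $G$ on positions. They are all thin exactly when $G$ acts freely. In that case, with $k=q/|G|$, the space $\mathcal M_q^G$ is the algebra of $k\times k$ matrices over the group algebra, taken in its regular representation. An irreducible representation of dimension $m$ contributes an $m$-th power to the determinant. So b) fails if $G$ is not abelian. If $G$ is abelian, then $\mathcal M_q^G=\mathcal M_k\otimes\mathcal C_G$.

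If the cells of $\mathcal S_q^G$ are thin, then so are those of $\mathcal M_q^G$, and $G$ acts freely. For $\phi\in G$, the positions $(i,\phi(i))$ and $(i,\phi^{-1}(i))$ lie in one cell of $\mathcal S_q^G$, so $\phi^2=1$. Conversely, if $G$ acts freely and $\phi^2=1$ for all $\phi\in G$, then every member of $\mathcal C_G$ is symmetric, and $\mathcal S_q^G=\mathcal S_k\otimes\mathcal C_G$.
\end{proof}

\end{document}
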